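\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\centerline{\LARGE \bf Stable pulses in doubly nonlocal equations}

\medskip

\centerline{\LARGE \bf with an arbitrary range of reproduction}

\vspace*{1.5cm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
We study stationary pulses of a reaction-diffusion equation with nonlocal reproduction and nonlocal
consumption of resources. Banerjee, Vougalter and Volpert obtained pulses for a narrow reproduction
kernel and a wide consumption kernel, and observed their stability numerically. We remove the
restriction on the reproduction kernel. For each of its widths we find a sharp critical birth rate
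$a_c$: if the consumption kernel is wide, there is no pulse for $a<a_c$ and there are at least two for
$a>a_c$. The smaller of the two is unstable. The larger is nonlinearly and exponentially stable, up to
translation, whenever $a\ge 1.06\,a_c$. If the reproduction kernel is sufficiently narrow or
sufficiently wide, it is stable for every $a>a_c$. We also show that pulses exist for any widths of
both kernels once the birth rate is large enough.

\vspace*{1cm}

\section{Nonlocal equations and localized populations}

Competition for resources between individuals with different phenotypes leads to reaction-diffusion
equations with integral terms \cite{Britton,GVA}. In such models a stable localized density represents
a species. We consider the equation introduced by Banerjee, Vougalter and Volpert \cite{BVV},
\begin{equation}\label{main}
 \frac{\partial u}{\partial t}=D\frac{\partial^2u}{\partial x^2}+a(S(u))^2(1-J(u))-bu,\qquad x\in\R,
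\end{equation}
with $D,a,b>0$ and
$$ S(u)=\frac1{2h_1}\int_{x-h_1}^{x+h_1}u(y,t)\,dy,\qquad J(u)=\int_{x-h_2}^{x+h_2}u(y,t)\,dy . $$
This is the normalization of $J$ used in \cite{BVV} for pulses. We include the limiting cases $h_1=0$,
where $S(u)=u$, and $h_2=\infty$, where $J(u)=I(u)=\int_\R u\,dy$. A {\em pulse} is a positive
stationary solution which tends to zero at $\pm\infty$ and satisfies $J(u)\le1$. The last condition
says that the birth term is nonnegative.

Let us recall the known cases. If $h_1=0$ and $h_2=\infty$, the equation is
\begin{equation}\label{loc}
 \frac{\partial u}{\partial t}=D\frac{\partial^2u}{\partial x^2}+au^2(1-I(u))-bu ,
\end{equation}
and its pulses are explicit. Volpert and Vougalter \cite{VV} continued them to large finite $h_2$.
Pulses for space dependent nonlinearities are obtained in \cite{EVV}. Travelling waves for bistable
equations with nonlocal consumption are studied in \cite{ACR,LLC}. For related models, periodic patterns
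are analysed in \cite{CDC}, and a pair of pulses meeting at a fold is described in \cite{KS}.

For $h_1>0$, Theorem 3.2 of \cite{BVV} gives a pulse if $a$ exceeds the critical value for (\ref{loc}),
$h_1$ is sufficiently small and $h_2$ is sufficiently large. The evidence for stability in \cite{BVV}
is numerical. We know of no proof for finite $h_2$, even with $h_1=0$.

Linearization of (\ref{loc}) leads to the case $p=2$, $r=1$ of the nonlocal eigenvalue problem
$$ v''-v+pw^{p-1}v-\gamma(p-1)\frac{\int w^{r-1}v}{\int w^r}\,w^p=\lambda v,\qquad w''-w+w^p=0 . $$
This problem was studied by Wei \cite{Wei}, and Chi, Kong and Wei \cite{CKW} recently classified it for
all $p,r>1$. It is a rank one perturbation of a self-adjoint differential operator with an explicit
potential. For $h_1>0$ the profile is not explicit and the unperturbed operator is neither local nor
self-adjoint. In addition, the Fourier transform of the reproduction kernel changes sign. A different
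argument is therefore needed.

In this work $h_1\ge0$ is arbitrary. We find a number $a_c=a_c(D,b,h_1)$ satisfying
\begin{equation}\label{ac}
 \max\{16\sqrt{Db},\ 8bh_1\}\le a_c\le 40\sqrt{Db}+20\,bh_1 ,
\end{equation}
which is the exact threshold for the existence of pulses when $h_2$ is large (Theorem 3.1). Above it
there are two pulses. The smaller one is unstable. The larger one is nonlinearly stable for
$a\ge1.06\,a_c$, and for all $a>a_c$ if $h_1\sqrt{b/D}$ is small or large (Theorem 3.2). For
intermediate values of $h_1\sqrt{b/D}$, its stability in the interval $a_c<a<1.06\,a_c$ is not fully
settled here. Theorem 3.3 gives pulses for all $h_1$ and $h_2$.

Section 2 treats the spectrum for global consumption, and Section 3 the nonlinear equation. Section 4
discusses the results. Auxiliary properties of the pulse profile are proved in the appendix.

\section{Linear stability analysis}

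\subsection{Global consumption}

We measure $x$, $t$ and $u$ in the units $\sqrt{D/b}$, $1/b$ and $\sqrt{b/D}$. Then (\ref{main}) becomes
\begin{equation}\label{sc}
 u_t=u_{xx}-u+N_H(u),\qquad N_H(u)=\alpha(Su)^2(1-Ju),
\end{equation}
where $S$ and $J$ have half-widths $h$ and $H$, and
$$ \alpha=a/\sqrt{Db},\qquad h=h_1\sqrt{b/D},\qquad H=h_2\sqrt{b/D}. $$
The symbol of $S$ is $\tilde\psi(\xi)=\sin(h\xi)/(h\xi)$. Let $G(x)=e^{-|x|}/2$ be the Green function of
$1-\partial_x^2$, and put $K=SG$. The problem
\begin{equation}\label{prof}
 w''-w+(Sw)^2=0,\qquad w>0,\qquad w(\pm\infty)=0
\end{equation}
is equivalent, through $W=Sw$ and $w=G*W^2$, to
\begin{equation}\label{W}
 W=K*W^2,\qquad W>0,\qquad W(\pm\infty)=0 .
\end{equation}

\stat{Lemma 2.1}{For every $h\ge0$, problem (\ref{prof}) has a solution, unique up to translation. After
a translation, $w$ and $W$ are even and decreasing for $x>0$. The function $W$ is log-concave,
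$|W'|\le W$, and $e^{|x|}W$ lies between two positive constants. With $m=\int w=\int W=\int W^2$,
$$ W\le\frac32,\qquad \int W^3\le\frac54\,m,\qquad \max\{4,2h\}\le m\le10+5h . $$}

The proof is in Sections A.1 and A.2. For $h=0$ we have $W=\frac32\cosh^{-2}(x/2)$ and $m=6$. We define
$$ \alpha_c=4m,\qquad a_c=4m\sqrt{Db}, $$
so that (\ref{ac}) follows from the lemma.

Let $H=\infty$ and let $u$ be a pulse of mass $M$. Then $M<1$, and $\alpha(1-M)u$ solves (\ref{prof}).
Hence $\alpha M(1-M)=m$. Up to translation there is thus no pulse for $\alpha<\alpha_c$, one for
$\alpha=\alpha_c$, and exactly two for $\alpha>\alpha_c$:
\begin{equation}\label{Upm}
 U_\pm=\frac{M_\pm}m\,w,\qquad M_\pm=\frac12\Big(1\pm\sqrt{1-\alpha_c/\alpha}\Big).
\end{equation}
Linearization about such a pulse gives
\begin{equation}\label{ev}
 Lv:=v''-v+2W\,Sv-\frac\gamma m\,W^2\int_\R v\,dx=\lambda v,\qquad \gamma=\frac M{1-M}.
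\end{equation}
We have $\gamma<1$ for $U_-$, $\gamma>1$ for $U_+$, and
\begin{equation}\label{gam}
 \frac\alpha{\alpha_c}=\frac{(1+\gamma)^2}{4\gamma}.
\end{equation}
We consider $L$ in the space
$$ E=\{v\in C(\R):\ e^{|x|/2}v(x)\to0\ \mbox{as}\ |x|\to\infty\},\qquad \|v\|_E=\sup e^{|x|/2}|v| , $$
with the domain $\{v\in E:\ v''\in E\}$.

\subsection{Reduction of the eigenvalue problem}

Let $\mathcal H$ be the space $L^2$ for the probability measure $W^3dx/\int W^3$, with scalar product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a bounded symbol $\tau(\xi)$ put
$$ T[\tau]g=W^{-1}\tau(-i\partial_x)(W^2g). $$
Multiplication by $W^{3/2}$ shows that $T[\tau]$ is unitarily equivalent to the operator
$W^{1/2}\tau(-i\partial_x)W^{1/2}$ in $L^2(\R)$. In particular,
$$ Pg=T\Big[\frac{\tilde\psi}{1+\xi^2}\Big]g=\frac{K*(W^2g)}W $$
is self-adjoint and Hilbert--Schmidt. Equation (\ref{W}) and its derivative give
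$$ P1=1,\qquad P(W'/W)=\tfrac12\,W'/W . $$
Let $\mu=\mu(h)$ be the norm of $P$ on the orthogonal complement of these two functions.

\stat{Lemma 2.2}{We have $\mu(h)<1/2$ for all $h\ge0$, and $\limsup_{h\to\infty}\mu(h)<1/2$. As
$h\to0$, $\mu(h)\to3/10$ and $m\to6$.}

This lemma is proved in Section A.3. Next, put $\ell(g)=m^{-1}\int W^2g$ and $\rho=m^{-1}\int W^3$.
Then $\ell(g)=\langle g,\rho/W\rangle$, $\ell(1)=1$ and $\|\rho/W\|^2=\rho$. Thus
$\|\rho/W-1\|^2=\rho-1\le1/4$ by Lemma 2.1, and
\begin{equation}\label{ell}
 |\ell(f)|\le\tfrac12\|f\|\qquad\mbox{if }\ \langle f,1\rangle=0 .
\end{equation}

Let $v\ne0$ solve (\ref{ev}) with $\re\lambda\ge0$. Define $g\ne0$ by $(1+\lambda)v-v''=W^2g$. Then
$$ g=\frac{2Sv}W-\frac\gamma m\int v\ \in\mathcal H,\qquad
 \frac{Sv}W=T\Big[\frac{\tilde\psi}{1+\lambda+\xi^2}\Big]g,\qquad \int v=\frac{m\,\ell(g)}{1+\lambda}. $$
We multiply the first equality by $1+\lambda$ and use the identity
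$$ \frac{1+\lambda}{1+\lambda+\xi^2}=\frac1{1+\xi^2}+\frac{\lambda\xi^2}{(1+\xi^2)(1+\lambda+\xi^2)} . $$
The result is
\begin{equation}\label{pen}
 (1-2P)g+\lambda B_\lambda g=-\gamma\,\ell(g),\qquad
 B_\lambda=1-T\Big[\frac{2\tilde\psi\,\xi^2}{(1+\xi^2)(1+\lambda+\xi^2)}\Big].
\end{equation}
Conversely, let $0\ne g\in\mathcal H$ solve (\ref{pen}). Then $W^2g$ is integrable, so
$v=(1+\lambda-\partial_x^2)^{-1}(W^2g)$ is a bounded integrable solution of (\ref{ev}). This equation
gives $W^2g=O(e^{-|x|})$, and hence $v\in E$.

The next lemma shows that $B_\lambda$ is close to a positive constant, uniformly in $\lambda$, although
$\tilde\psi$ changes sign.

\stat{Lemma 2.3}{There are numbers $c>r>0$, depending only on $h$, such that $\|B_\lambda-c\|\le r$
for all $\re\lambda\ge0$ and
$$ \eta:=\frac r{2\sqrt{c^2-r^2}}\le\frac38 . $$
Moreover, $\eta\to0$ as $h\to\infty$.}

\pf Let $y(\xi)=3\tilde\psi(\xi)\xi^2/(1+\xi^2)^2$, $q=\sup y\in(0,3/4]$ and $p=-\inf y\ge0$. Put
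$$ c_0=\frac{q-p}2,\qquad r=\frac{q+p}2,\qquad c=1-c_0 . $$
The operator $1-B_\lambda$ is unitarily equivalent to $\Omega Y\Omega$, where $\Omega=(2W/3)^{1/2}$ and
$Y$ has the symbol
$$ y(\xi)\,\frac{1+\xi^2}{1+\xi^2+\lambda}. $$
The last fraction lies in the closed disc with diameter $[0,1]$. Hence the symbol lies in the disc with
diameter $[-p,q]$, and $\|Y-c_0\|\le r$. By Lemma 2.1, $\Omega\le1$. With
$\Omega_1=(1-\Omega^2)^{1/2}$ we have
$\Omega Y\Omega-c_0=\Omega(Y-c_0)\Omega-c_0\Omega_1^2$. Since $|c_0|\le r$,
$$ |((\Omega Y\Omega-c_0)f,g)_{L^2}|\le r\big(\|\Omega f\|_2\|\Omega g\|_2+\|\Omega_1f\|_2\|\Omega_1g\|_2\big)
 \le r\|f\|_2\|g\|_2 . $$
This proves $\|B_\lambda-c\|\le r$.

We have $\eta=(\kappa^{1/2}-\kappa^{-1/2})/4$, where $\kappa=(c+r)/(c-r)=(1+p)/(1-q)$. Thus
$\eta\le3/8$ is equivalent to $\kappa\le4$, that is, to $p+4q\le3$. The function $\tilde\psi$ is
negative only where $|h\xi|>\pi$, so that
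$$ p\le\frac3\pi\min\Big\{\frac14,\frac{h^2}{\pi^2}\Big\}\le\min\Big\{\frac14,\frac{h^2}{10}\Big\}. $$
If $\xi^2\le1/2$, then $4y\le8/3\le3-p$. For $\xi^2\ge1/2$ we use the inequality
$\sin^{-2}s\ge s^{-2}+1/3$. It follows from the Laurent series for $|s|<\pi$ and is trivial otherwise.
It gives
$$ 4y\le3(1+h^2/6)^{-1/2}\le3-\tfrac15\min\{h^2,2\}\le3-p . $$
The middle inequality holds at $h^2=0$ and $h^2=2$, and therefore everywhere, since its left-hand side
is convex and decreasing in $h^2$. Hence $p+4q\le3$. Finally, $|y|\le3/(2h)$, so $\kappa\to1$ as
$h\to\infty$. \epf

\subsection{Location of the eigenvalues}

\stat{Theorem 2.4}{Let $h\ge0$, $\gamma\ge0$ and $\gamma\ne1$. Then $0$ is an algebraically simple
eigenvalue of $L$, with the eigenfunction $w'$. If $\gamma<1$, then $L$ has a positive eigenvalue. If
\begin{equation}\label{crit}
 \gamma>1\qquad\mbox{and}\qquad(1-\eta)\gamma>2\mu ,
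\end{equation}
then $L$ has no eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$.}

\pf In (\ref{pen}) write $g=g_0+f$, where $g_0$ is a constant and $\langle f,1\rangle=0$.

If $\lambda=0$, then $(1-2P)f=0$. By Lemma 2.2, $f$ is a multiple of $W'/W$. Hence $\ell(f)=0$, and
$(\gamma-1)g_0=0$. Thus the kernel of $L$ is spanned by $w'$. Differentiating $W''-W+S(W^2)=0$ and
using $\int W^2W'=0$, we see that $\int W'Lv=0$ for all $v$ in the domain. Since $\int W'w'>0$, the
equation $Lv=w'$ has no solution. This proves the first assertion.

Let now $\lambda\ne0$ and $\re\lambda\ge0$. If $g_0=0$, the scalar product of (\ref{pen}) with $f$ gives
$$ \lambda^{-1}\langle(1-2P)f,f\rangle+\langle B_\lambda f,f\rangle=0 . $$
By Lemmas 2.2 and 2.3, the real part of the left-hand side is at least $(c-r)\|f\|^2$. Hence $f=0$. In
particular, there is no odd solution other than zero. Since (\ref{pen}) respects parity, a nonzero
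solution is even, and we may take $g_0=1$.

Write $(B_\lambda-c)g=d+f_1$, where $d$ is a constant and $\langle f_1,1\rangle=0$. Equation (\ref{pen})
splits into
\begin{align}
 (1-2P+c\lambda)f&=-\lambda f_1,\label{e1}\\
 \gamma-1+c\lambda&=-\gamma\ell(f)-\lambda d.\label{e2}
\end{align}
Put $\delta=1-2\mu>0$, $\beta=c^2-r^2>0$ and $Q=\beta+\delta^2/|\lambda|^2$. On even functions orthogonal
to $1$ we have $1-2P\ge\delta$. Therefore (\ref{e1}) gives
$\|f_1\|^2\ge(c^2+\delta^2/|\lambda|^2)\|f\|^2$. On the other hand, Lemma 2.3 gives
$|d|^2+\|f_1\|^2\le r^2(1+\|f\|^2)$. Together they yield
\begin{equation}\label{ellipse}
 Q\|f\|^2+|d|^2\le r^2 .
\end{equation}

Suppose that $\gamma>1$. From (\ref{e2}), (\ref{ell}), the Cauchy--Schwarz inequality and
(\ref{ellipse}) we obtain
$$ (\gamma-1)^2+c^2|\lambda|^2\le\Big(\frac\gamma2\|f\|+|\lambda||d|\Big)^2
 \le r^2\Big(\frac{\gamma^2}{4Q}+|\lambda|^2\Big). $$
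We rearrange this and apply the Cauchy--Schwarz inequality again:
$$ \frac{\gamma^2r^2}4\ge\big((\gamma-1)^2+\beta|\lambda|^2\big)\Big(\beta+\frac{\delta^2}{|\lambda|^2}\Big)
 \ge\beta(\gamma-1+\delta)^2 . $$
Thus $\gamma-2\mu\le\eta\gamma$, which is impossible under (\ref{crit}).

Suppose finally that $\gamma<1$, and let $\lambda\ge0$ be real. Then $B_\lambda$ is real and
self-adjoint. The compression of $1-2P+\lambda B_\lambda$ to even functions orthogonal to $1$ is bounded
below by $\delta$. Hence (\ref{e1}), with $g=1+f$, has a unique even solution $f(\lambda)$. It is real
and continuous in $\lambda$, and $f(0)=0$. Estimate (\ref{ellipse}) was derived without (\ref{e2}), so
$f(\lambda)$ is bounded and $|d|\le r$. The continuous function
$$ \gamma-1+\gamma\ell(f(\lambda))+\lambda(c+d(\lambda)) $$
is therefore negative at $\lambda=0$ and tends to $+\infty$. At its positive zero, (\ref{e2}) holds as
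well. \epf

\stat{Corollary 2.5}{There are absolute constants $0<h_*\le h^*<\infty$ such that the pulse $U_+$
satisfies (\ref{crit}) in each of the following cases:
\begin{equation}\label{cases}
 {\rm(i)}\ \ \alpha\ge\tfrac{169}{160}\,\alpha_c,\ \ h\ge0;\qquad\quad
 {\rm(ii)}\ \ \alpha>\alpha_c,\ \ h\le h_*\ \mbox{ or }\ h\ge h^* .
\end{equation}}

\pf In case (i), (\ref{gam}) gives $\gamma\ge8/5$, so $(1-\eta)\gamma\ge1>2\mu$. In case (ii) it
suffices to have $2\mu\le1-\eta$. For small $h$ this holds because $2\mu\to3/5<5/8\le1-\eta$. For large
$h$ it holds because $\eta\to0$ and $\limsup2\mu<1$. \epf

\section{Pulses and their stability}

\subsection{Existence of pulses}

We now pass to finite $H$. The pulses (\ref{Upm}) are continued by the implicit function theorem, as in
\cite{VV,BVV}. Theorem 2.4 makes this possible for every $h$. Nonexistence below the threshold needs a
separate argument, because a pulse may have many distant peaks.

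\stat{Theorem 3.1}{Let $h\ge0$ be arbitrary. If $\alpha>\alpha_c$, then for all sufficiently large $H$
equation (\ref{sc}) has two even pulses $U_{\pm,H}$, and $\|U_{\pm,H}-U_\pm\|_E\le Ce^{-H/2}$. If
$\alpha<\alpha_c$, then for all sufficiently large $H$ it has no pulse.}

Here and in Theorem 3.2 the lower bound for $H$ depends on $\alpha$ and $h$. Since $\alpha_c\to24$ as
$h\to0$, this statement contains Theorem 3.2 of \cite{BVV}.

\medskip

\pf {\em Existence.} For $v\in E$ we have $|Sv(x)|\le Ce^{-|x|/2}\|v\|_E$ and
$$ |Iv-Jv(x)|\le4e^{(|x|-H)/2}\|v\|_E . $$
Hence $N_H$ is a polynomial map of $E$ into itself, and $N_H-N_\infty=O(e^{-H/2})$ in $C^1$ on bounded
sets. Consider the equation $u-G*N_H(u)=0$ for even $u\in E$. The operator $N_\infty'(U_\pm)$ maps the
unit ball of $E$ into functions bounded by $Ce^{-|x|}$. Its composition with convolution by $G$ is
compact, by the Arzel\`a--Ascoli theorem. By Theorem 2.4, $L$ has no even kernel. Thus the derivative of
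our equation at $H=\infty$, $u=U_\pm$ is invertible. The implicit function theorem gives the solutions
$U_{\pm,H}$ and the estimate. For large $H$ we have $\int|U_{\pm,H}|<1$. Then $JU_{\pm,H}<1$, and
$U_{\pm,H}=G*N_H(U_{\pm,H})>0$.

{\em Nonexistence.} Any pulse satisfies $u=G*N_H(u)$ with $N_H(u)\ge0$. Hence $|u'|\le u$, which gives
$Ju\ge2(1-e^{-H})u$ and $u\le e^hSu$. Also, $\sup Su\le\alpha(\sup Su)^2$. Therefore
\begin{equation}\label{apr}
 \frac1\alpha\le\sup Su\le\sup u\le\frac1{2(1-e^{-H})}.
\end{equation}
Suppose that there are pulses $u_n$ with $H_n\to\infty$. Put $z_n=Su_n$ and $k_n=1-Ju_n\in[0,1]$, so that
$z_n=K*(\alpha k_nz_n^2)$. We look at the rightmost peak. Let $\theta\le1/2$ be the constant of Lemma A.1.
Translate $u_n$ so that $x=0$ is the largest point where $\alpha z_n=\theta$. By that lemma,
$u_n(x)\le Ce^{-x/2}$ with $C$ independent of $n$. Consequently,
$$ k_n'(x)=u_n(x-H_n)-u_n(x+H_n)\ge-Ce^{-(x+H_n)/2}. $$
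By (\ref{apr}), the functions $u_n$, $u_n''$ and $k_n'$ are uniformly bounded. Along a subsequence,
$u_n\to u$ in $C^1_{\rm loc}$ and $k_n\to k$ locally uniformly. The function $k$ is Lipschitz and
nondecreasing, and
$$ -u''+u=\alpha k(x)(Su)^2,\qquad 0\le k\le1-\int u , $$
where the last inequality follows from Fatou's lemma. Since $Su(0)>0$ and $|u'|\le u$, the function $u$
is positive. It is bounded and integrable, so $u$, $u'$ and $u''$ belong to $L^2(\R)$.

Multiply the equation by $(Su)'$ and integrate. The left-hand side gives zero, because $S\partial_x$ is
antisymmetric. Hence $\int k'(Su)^3=0$, and $k$ is a constant, necessarily positive. Then $\alpha ku$
solves (\ref{prof}), so $\int u=m/(\alpha k)$. We conclude that $m\le\alpha k(1-k)\le\alpha/4$, that is,
$\alpha\ge\alpha_c$. \epf

\subsection{Stability of pulses}

For $H<\infty$ let $X$ be the space of bounded uniformly continuous functions with the supremum norm.
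Thus the perturbations need not be even or decay at infinity. For $H=\infty$ we take $X=E$ and
$U_{\pm,\infty}=U_\pm$.

\stat{Theorem 3.2}{Let $h\ge0$, $\alpha>\alpha_c$, and let $H\le\infty$ be sufficiently large. Then
$U_{-,H}$ is unstable in $X$. Suppose in addition that one of the conditions (\ref{cases}) holds, for
example $\alpha\ge1.06\,\alpha_c$. Then there are $\varepsilon,C,\omega>0$ with the following property. If
$\|u_0-U_{+,H}\|_X\le\varepsilon$, the solution of (\ref{sc}) with initial condition $u_0$ exists for all
$t\ge0$, and for some $s\in\R$
$$ |s|+e^{\omega t}\|u(\cdot,t)-U_{+,H}(\cdot+s)\|_X\le C\|u_0-U_{+,H}\|_X,\qquad t\ge0 . $$}

\pf Let $U=U_{\pm,H}$, $V=N_H'(U)$ and $L_H=\partial_x^2-1+V$. This operator is sectorial in $E$ and in
$X$. For $\re\lambda\ge-1/2$, the operator $G_\lambda=(1+\lambda-\partial_x^2)^{-1}$ is the convolution
with $e^{-\sqrt{1+\lambda}\,|x|}/(2\sqrt{1+\lambda})$, and $\re\sqrt{1+\lambda}\ge1/\sqrt2$. In both spaces
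its norm is $O(|1+\lambda|^{-1})$, and $G_\lambda V$ is compact. By the analytic Fredholm theorem, the
spectrum of $L_H$ in this half-plane consists of finitely many eigenvalues of finite multiplicity.
Moreover, $V$ maps $X$ into $E$. Hence the corresponding eigenfunctions in $X$, and inductively the
generalized eigenfunctions, belong to $E$. These eigenvalues and their multiplicities are therefore the
same in both spaces.

In $E$ we have $\|L_H-L\|=O(e^{-H/2})$. The eigenvalues with $\re\lambda\ge-1/2$ stay in a bounded set
independent of $H$. We apply the perturbation theory of isolated eigenvalues
\cite[Chapter IV, \S3]{Kato}.

For $U_{-,H}$, Theorem 2.4 then gives an eigenvalue with positive real part. This implies nonlinear
instability \cite[Theorem 5.1.3]{Henry}.

For $U_{+,H}$, Theorem 2.4 and Corollary 2.5 give $\omega>0$ such that $L_H$ has exactly one eigenvalue,
counted with multiplicity, in $\re\lambda\ge-2\omega$. It equals $0$, since $L_HU'=0$. It remains to use
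the standard argument for a curve of equilibria \cite[Section 5.1]{Henry}. Let $\Pi$ be the spectral
projection onto $U'$, so that $\|e^{tL_H}(1-\Pi)\|\le Ce^{-2\omega t}$. The curve $s\mapsto U(\cdot+s)$ is
of class $C^2$ in $X$. Near $U$ we can therefore write $u=U(\cdot+s(t))+v(t)$ with $\Pi v=0$. Since $N_H$
is smooth in $X$, projection of the equation gives
$$ |\dot s|+\|\dot v-L_Hv\|_X\le C(|s|+\|v\|_X)\|v\|_X . $$
As long as $|s|+\|v\|_X$ is small, the Duhamel formula and Gronwall's inequality give
$\|v(t)\|_X+|\dot s(t)|\le Ce^{-\omega t}\|v(0)\|_X$. For small $\varepsilon$ this bound keeps
$|s|+\|v\|_X$ small for all times. The estimate of the theorem follows, with
$s=\lim_{t\to\infty}s(t)$. \epf

\subsection{Arbitrary range of consumption}

It is reported in \cite[Section 3.3]{BVV}, without proof, that unstable pulses also exist when $h_2$ is not
large. We confirm this for large birth rates. The condition is optimal up to a factor independent of $H$.

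\stat{Theorem 3.3}{For every $h\ge0$ there is $C_h$ such that, for all $0<H\le\infty$, equation (\ref{sc})
has an unstable pulse if $\alpha\ge C_h(1-e^{-H})$. It has no pulse if $\alpha<2(1-e^{-H})$.}

\pf The second assertion follows from (\ref{apr}). For the first one put $u=v/\alpha$. The stationary
equation becomes
$$ v=G*\big[(Sv)^2(1-\alpha^{-1}Jv)\big], $$
and $|Jv|\le\min\{2H,4\}\|v\|_E\le5(1-e^{-H})\|v\|_E$. This is a perturbation of $v=G*(Sv)^2$ of size
$O((1-e^{-H})/\alpha)$ in $C^1$ on bounded sets of $E$, uniformly in $H$. The unperturbed linearization at
$w$ is (\ref{ev}) with $\gamma=0$. By Theorem 2.4 it has no even kernel and has a positive eigenvalue. As
in Theorems 3.1 and 3.2, we obtain an unstable even solution $v$ close to $w$. It satisfies
$\alpha^{-1}Jv<1$, and hence is positive. \epf

\section{Discussion}

\paragraph{Spectrum and exchange of stability.}

With global consumption the two pulses meet at $a=a_c$, where their mass equals $1/2$. The smaller one
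always has a positive eigenvalue. For the larger one the difficulty is to exclude oscillatory
instabilities. In the form (\ref{pen}) this requires only three facts about the unknown profile: the bound
$W\le3/2$, the bound $\int W^3\le\frac54\int W^2$, and the gap $\mu<1/2$. They show that the larger pulse is
stable whenever its mass is at least $8/13$, whatever the value of $h_1$.

The region left open is $h_*<h<h^*$, $1<a/a_c<169/160$. The constants $h_*$ and $h^*$ come from a
compactness argument and are not explicit. By Theorem 2.4, the inequality $2\mu(h)\le1-\eta(h)$ would settle
this region, but we have proved it only for small and large $h$. We also do not determine how large $h_2$
must be for stability.

\paragraph{Persistence of species.}

In \cite{BVV} the emergence of species through periodic waves is linked, on the basis of simulations, to the
condition $h_1<h_2$. Our results concern the persistence of a single species, and they show that it imposes
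a bound on $h_1$ which does not relax as $h_2$ grows. By (\ref{ac}), for all sufficiently large $h_2$ there
is no pulse if $h_1>a/(8b)$, and there is a stable pulse if
$$ a\ge43\sqrt{Db}+22\,bh_1 . $$
Thus a stable species is compatible with any range of parental phenotypes, but the birth rate needed to
sustain it grows linearly with this range.

\appendix

\section{Appendix}

\subsection{Construction of the profile}

The kernel $K$ is an even probability density, and $e^{-h}G\le K\le e^hG$. It is log-concave, since
convolution preserves log-concavity. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\stat{Lemma A.1}{Let $\theta=\big(2\int Ke^{|x|/2}\big)^{-1}$. Suppose that $z$ and $q$ take values in
$[0,C_0]$, that $z=K*(qz)$, and that $q\le\theta$ on $[0,\infty)$. Then $z(x)\le Ce^{-x/2}$, where $C$
depends only on $h$ and $C_0$.}

\pf We have $qz\le\theta z+C_0^2e^{-x/2}$, so $z\le\theta K*z+C_1e^{-x/2}$. Since $\theta\le1/2$ and
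$\theta K*e^{-x/2}\le\frac12e^{-x/2}$, iteration gives $z\le2C_1e^{-x/2}$. \epf

{\em Existence.} We use constrained maximization among even decreasing functions, as in \cite{SK,HM}. Let
$\Lambda$ be the supremum of $\int\varphi\,(K*\varphi)$ over $\|\varphi\|_{3/2}=1$. It is finite by Young's
inequality. By the Riesz rearrangement inequality there is a maximizing sequence of even functions
$\varphi_n\ge0$, nonincreasing for $x>0$. The functions $K*\varphi_n$ have the same shape. They are
uniformly bounded, uniformly Lipschitz and bounded in $L^{3/2}$. Hence they are bounded by
$C(1+|x|)^{-2/3}$, and are precompact in $L^3$. A weak limit $\varphi$ of $\varphi_n$ is therefore a
maximizer. It satisfies $K*\varphi=\Lambda\varphi^{1/2}$. Then $W=\varphi^{1/2}/\Lambda$ is an even solution
of (\ref{W}), and $\int W^3=\Lambda^{-3}$.

{\em Decay.} Let $W$ be any solution of (\ref{W}). Lemma A.1, after translation and reflection, gives
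$W\le Ce^{-|x|/2}$. Two substitutions into (\ref{W}) improve this to $W\le Ce^{-|x|}$. The lower bound of the
same form follows from $K\asymp G$. Thus $F=S(W^2)\asymp e^{-2|x|}$. Since $W=G*F$,
\begin{equation}\label{pm}
 W-W'=\int_{-\infty}^xe^{y-x}F(y)\,dy,\qquad W+W'=\int_x^\infty e^{x-y}F(y)\,dy .
\end{equation}
In particular, $|W'|<W$. Put
$$ \chi=\log\frac{W-W'}{W+W'},\qquad\mbox{so that}\qquad \chi'=\frac F{W-W'}+\frac F{W+W'}-2 . $$
For $x\ge0$ the integrals (\ref{pm}) are of order $e^{-x}$ and $e^{-2x}$ respectively, and symmetrically for
$x\le0$. Hence $\chi(x)-x$ and $\chi'$ are bounded. Note that $\chi$ is an increasing function of $-W'/W$.

{\em Uniqueness and log-concavity.} We apply the sliding method \cite{BN} to $\chi$. Logarithmic derivatives
and log-concavity are also used in \cite{CPS} for another model of sexual reproduction. Let $W_1$ and $W_2$
be two solutions. We claim that
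\begin{equation}\label{alt}
 \chi_1\le\chi_2\quad\mbox{implies}\quad W_1=W_2\ \mbox{ or }\ \sup(\chi_1-\chi_2)<0 .
\end{equation}
Indeed, $W_1/W_2$ is then nondecreasing. The ratio $R=F_1/F_2$ is the mean of $(W_1/W_2)^2$ over
$[x-h,x+h]$ with the weight $W_2^2$, so it is nondecreasing too. Also, $R\asymp1$. By (\ref{pm}),
$e^{\chi_1-\chi_2}=R_-/R_+$, where $R_-(x)$ is the mean of $R$ over $(-\infty,x)$ with the weight $e^yF_2$,
and $R_+(x)$ is its mean over $(x,\infty)$ with the weight $e^{-y}F_2$. Both weights are positive and
integrable on $\R$. If $R$ is not constant, then $R_-/R_+$ is less than $1$ at every point and has limits less
than $1$ at $\pm\infty$. If $R$ is constant, then $W_1=RW_2$, and (\ref{W}) gives $R=1$. This proves
(\ref{alt}).

For any two solutions, the set of $s$ such that $\chi_1(\cdot-s)\le\chi_2$ is closed, bounded below, and
contains all large $s$. At its minimum the second alternative in (\ref{alt}) is impossible, because $\chi_1$
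is Lipschitz. Hence $W_2$ is a translate of $W_1$.

Now take $W_1=W_2=W$. For $s>0$ the first alternative is impossible. The part of the above set in
$(0,\infty)$ is thus open and relatively closed, and equals $(0,\infty)$. So $\chi$ is strictly increasing,
and $W$ is strictly log-concave. The even solution $W$ decreases for $x>0$, and so does $w=G*W^2$.

\subsection{Estimates of the profile}

{\em Amplitude.} Let $A=W(0)$, $d\nu=-(W^2)'(s)\,ds$ on $(0,\infty)$, and $\Phi(s)=2\int_s^\infty K$. We have
$W^2=\int{\bf1}_{[-s,s]}\,d\nu(s)$ and $\int d\nu=A^2$. Hence (\ref{W}) reads
$$ W(x)=\frac12\int\big(\Phi(x-s)-\Phi(x+s)\big)\,d\nu(s). $$
Note that $\Phi(s)+\Phi(-s)=2$. Taking $x=0$, we get $\int\Phi\,d\nu=A^2-A$. Integrating in $x$ with respect
to $\nu$, we get
$$ \frac43A^3=2\int W\,d\nu=A^4-\iint\Phi(x+s)\,d\nu(x)\,d\nu(s). $$
The function $\Phi$ is log-concave, being the convolution of $2K$ with the indicator of a half-line, and
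$\Phi(0)=1$. Therefore $\Phi(x+s)\le\Phi(x)\Phi(s)$ for $x,s\ge0$. It follows that
$\frac43A^3\ge A^4-(A^2-A)^2=2A^3-A^2$, that is, $A\le3/2$.

{\em Third moment.} Integration of (\ref{prof}) and (\ref{W}) gives $\int w=\int W=\int W^2=m$. In
particular, $A\ge1$. Take $\sigma=W(x)$ as the variable on $x>0$. By log-concavity, $n(\sigma)=W/|W'|$ is
increasing in $\sigma$. The polynomial $(A-\sigma)(A-3\sigma)$ has zero integral over $(0,A)$ and changes sign
there once, from plus to minus. Hence
$$ \int_\R W(A-W)(A-3W)\,dx=2\int_0^A(A-\sigma)(A-3\sigma)\,n(\sigma)\,d\sigma\le0 . $$
Thus $3\int W^3\le(4A-A^2)m\le\frac{15}4m$.

{\em Mass.} Young's inequality gives $m=\|K*W^2\|_2^2\le\|K\|_2^2\,m^2$ and
$\|K\|_2^2\le\min\{1/4,1/(2h)\}$. This is the lower bound for $m$. By the Cauchy--Schwarz inequality,
$m\le\int W^3=\Lambda^{-3}$. Let $l=\int|x|K\le1+h/2$. The indicator of an interval of length $4l$, used as a
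test function, gives $\Lambda\ge3l/(4l)^{4/3}$. Hence $m\le256\,l/27\le10+5h$. Lemma 2.1 is proved.

\subsection{The spectral gap}

We prove Lemma 2.2. The operator $P$ is a Markov operator which preserves monotone functions. The use of this
property to locate the second eigenvalue is classical, see \cite{KK,Salez}. A related argument for ground
states of the Choquard equation appears in \cite{XZZ}.

Along with the kernels $K=SG$ we treat the limiting kernel $K=\frac12{\bf1}_{[-1,1]}$. In that case $W$
denotes any even integrable solution of (\ref{W}) which is nonincreasing for $x>0$. Put
$$ j(x,s)=\partial_x\big(P{\bf1}_{(s,\infty)}\big)(x). $$
For $K=SG$, the function $R=S(W^2{\bf1}_{(s,\infty)})/F$ is nondecreasing and not constant, and
$P{\bf1}_{(s,\infty)}=G*(FR)/W$. With the means $R_\pm$ defined as in Section A.1, formulas (\ref{pm}) give
$$ j=\frac{W^2-W'^2}{2W^2}\,(R_+-R_-)>0 . $$
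For the limiting kernel, $P{\bf1}_{(s,\infty)}(x)=\int_s^{x+1}W^2\big/\int_{x-1}^{x+1}W^2$ if $|x-s|<1$. Thus
$j>0$ for $|x-s|<1$, and $j=0$ for $|x-s|>1$. In both cases, integration by parts and the symmetry of $P$ give
\begin{equation}\label{half}
 \int W^3(x)j(x,s)\,dx=-3\int_s^\infty W^3P(W'/W)\,dx=\frac12W^3(s).
\end{equation}

Let $f\in\mathcal H$ be real and nonconstant, with $Pf=\sigma f$ and $\sigma\ne0$. Then $\zeta=Wf$ satisfies
$\sigma\zeta=K*(W\zeta)$ with $W\zeta\in L^1$. Since $K$ is bounded and $K'$ is a finite measure, $\zeta$ and
$\zeta'$ are bounded and continuous. Hence $f\in C^1$ and $|f'|\le C/W^2$. We apply $P$ to
$$ f(y)=f(0)+\int f'(s)\big({\bf1}_{(s,\infty)}(y)-{\bf1}_{(s,\infty)}(0)\big)\,ds . $$
Fubini's theorem applies, because $W^2(y)\big|\int_0^y|f'|\big|\le C|y|$ and $\int W^3|f'|<\infty$. We obtain
$\sigma f'(x)=\int j(x,s)f'(s)\,ds$ almost everywhere. By (\ref{half}),
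$$ |\sigma|\int W^3|f'|\le\frac12\int W^3|f'| , $$
so $|\sigma|\le1/2$. If equality holds, then for almost every $x$ the function $f'$ does not change sign on the
set where $j(x,\cdot)>0$. For $K=SG$ this means that $f$ is monotone. For the limiting kernel we also have
$|f'|=2\int j|f'|\,ds$. Iterating this relation, we see that $f'\ne0$ almost everywhere, and again $f$ is
monotone. But then $\int W^2W'f=-\frac13\int W^3f'\ne0$, so $f$ is not orthogonal to $W'/W$. Since $P$ is
compact, $\mu<1/2$. In particular, $\mu$ is the third singular value of $P$.

For $h=0$ the eigenvalue equation is the P\"oschl--Teller equation
$$ -\zeta''+\zeta=\frac3{2\sigma}\cosh^{-2}(x/2)\,\zeta . $$
It has decaying solutions exactly for $\sigma=6/((n+2)(n+3))$, $n=0,1,\dots$ Hence $\mu(0)=3/10$.

Finally, let $h\to0$ or $h\to\infty$. Put $K_h(x)=(1+h)K((1+h)x)$ and $W_h(x)=W((1+h)x)$. This rescaling
preserves (\ref{W}) and the spectrum of $P$. The kernels $K_h$ converge in $L^1$ to $G$ or to
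$\frac12{\bf1}_{[-1,1]}$, respectively. The functions $W_h$ are even and log-concave, with
$1\le W_h(0)\le3/2$ and $\int W_h\le10$. Hence $W_h(10)\le1/2$, and they have a common exponentially decaying
majorant. They are equicontinuous by (\ref{W}). Along a subsequence they converge, uniformly and in $L^1$, to
a nonzero, and hence positive, solution of the limiting equation. The operators
$\varphi\mapsto W_h^{1/2}K_h*(W_h^{1/2}\varphi)$ then converge in norm in $L^2(\R)$, and their third singular
values converge. For $h\to0$ the limiting profile is $\frac32\cosh^{-2}(x/2)$, so $\mu\to3/10$ and $m\to6$.
For $h\to\infty$ the limit of $\mu$ along the subsequence is less than $1/2$, as shown above. Since the
initial sequence was arbitrary, Lemma 2.2 follows.

\end{document}
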